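\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\uM}{\underline{M}}
\newcommand{\xxx}{\mathrm{x}}
\newcommand{\ccc}{\mathrm{c}}
\newcommand{\sss}{\mathrm{s}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\HS}{\mathrm{HS}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Spectral gap of the sum of a random permutation and a deterministic matrix: a second moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Timhadjelt's bound on the second eigenvalue of a sum, or a convex combination, of a uniform $N\times N$ permutation matrix $M$ and a deterministic non-negative matrix $Q$ with constant row and column sums. We expand the eigenvalue equation along paths and stop each path as soon as it closes a second cycle. One second moment computation then shows that the whole expansion is small. The proof needs no sparsity assumption on $Q$. It also removes two of the four terms in the original bound, and its failure probability is $1/N$ up to logarithmic factors.
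\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Notations and conventions}

Let $N\ge2$ and $[N]=\{1,\dots,N\}$. We write $\one$ for the all-ones vector and $J=\frac1N\one\one^\top$. Throughout, $M$ is a uniform $N\times N$ permutation matrix and $\uM=M-J$. Eigenvalues $\lambda_1,\lambda_2,\dots$ are listed with multiplicity, by non-increasing modulus. The operator norm is $\|\cdot\|$, the spectral radius is $\rho(\cdot)$, and $\|B\|_{\HS}^2=\sum_{x,y}|B_{xy}|^2$.

\subsection{Model}

Timhadjelt \cite{T} studies the matrices
\[
A_\sss=M+Q,\qquad A_\ccc=(1-r)M+rQ\quad(0<r<1),
\]
where $Q$ is deterministic and satisfies three hypotheses.
\begin{enumerate}[label=(H:\arabic*)]
\item\label{H1} The entries of $Q$ are non-negative, and each row and each column sums to $\delta>0$.
\item\label{H2} The norm $\|Q\|$ is bounded independently of $N$.
\item\label{H3} The largest number $d$ of non-zero entries in a row or column satisfies $\ln d=o(\ln(N)^\alpha)$ for some $0<\alpha<1$.
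\end{enumerate}
We shall use only \ref{H1}. It implies that $M+Q$ preserves $\one^\perp$, and that $\one$ is an eigenvector for an eigenvalue of maximal modulus. Thus $|\lambda_2(M+Q)|$ is the spectral radius of $M+Q$ on $\one^\perp$. We fix a real number $\tau$ and set
\[
Q_\perp=Q-\tau J,\qquad R(z)=(z-Q_\perp)^{-1}.
\]
The definition in \cite{T} is $\tau=1$, while the compression of $Q$ to $\one^\perp$ is $\tau=\delta$. All our statements hold for every $\tau$.

\subsection{Graph expansion and spectral analysis of random matrices}

When $\delta=1$, the matrix $A_\ccc$ is the Markov chain $Q$ with one random edge added at each state. A bound on $|\lambda_2(A_\ccc)|$ measures the expansion created by these edges.

\paragraph{Freeness with amalgamation.}
Independent permutation invariant matrices are asymptotically free over the diagonal \cite{ACDGM}. Accordingly, the bound of \cite{T} is expressed through a pair $(q,u)$ of operators, free with amalgamation, which models $(Q,M)$. They act on a quasi-tree inspired by \cite{HSS}. In the ordinary free case, Biane and Lehner \cite{BL} locate the spectrum of $u+q$ through the $L^2$ norm of $(z-q)^{-1}$. We borrow from them the idea of working with the resolvent of $Q$.

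\paragraph{Tangles and the high trace method.}
Friedman \cite{F} identified rare subgraphs with several cycles, called tangles, as the obstruction to the trace method. Bordenave \cite{B} deals with them by restricting to paths so short that the random graph contains no tangled one, and then taking high trace moments. This scheme is followed in \cite{BC,C,BQZ,T}, and recently in \cite{BZ}. Apart from \cite{T}, the work closest to ours is that of Bordenave, Qiu and Zhang \cite{BQZ}. For sparse bistochastic $Q$, they bound $|\lambda_2(MQ)|$ in terms of the normalized Hilbert--Schmidt norm and the largest entries of $Q$. The same two quantities appear below for $R(z)$.

\paragraph{Other approaches.}
For matrices with independent bounded entries, the second moment of a power much larger than $\ln N$ is enough to bound the spectral radius \cite{Ge}. Second moments of analytic functions of the spectral parameter are used in \cite{BCG,MR}, where the function is the characteristic polynomial. The polynomial method \cite{CGTV} gives a short proof of Friedman's theorem. It uses the rational dependence of moments on $N$, which is not available for an arbitrary $Q$. We know of no earlier proof of Theorem~\ref{thm:T} other than the one in \cite{T}.

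\medskip
Here is a simplified version of our result.

\begin{thm}\label{thm:simple}
Fix $0<r\le1/2$, $\epsilon>0$ and $0<c<1$. For $N$ large enough and every bistochastic matrix $Q$, with $Q_\perp=Q-J$,
\[
\PP\Big(|\lambda_2(A_\ccc)|\ge(1+\epsilon)\,\rho\big((1-r)u+rq\big)\Big)\le N^{-c}.
\]
\end{thm}

\section{Main result}

\subsection{The bound by the free with amalgamation operators}

The unitary $u$ and the operator $q=\Pi(Q_\perp)$ of \cite{T} are recalled in Section~\ref{sec:tree}. Set $\bb_\sss=u+q$ and $\bb_\ccc=(1-r)u+rq$. For $n\ge1$, let
\begin{align*}
\rho_{n,\sss}&=\max\big\{\|\bb_\sss^n\|^{1/n},\ 2\kappa(Q),\ \delta,\ 2\|Q_\perp\|\big\},\\
\rho_{n,\ccc}&=\max\big\{\|\bb_\ccc^n\|^{1/n},\ 2r\kappa(Q),\ r\delta,\ 2r\|Q_\perp\|\big\}.
\end{align*}
Here $\kappa(Q)$ is a sparsity parameter defined in \cite[Section 1.1]{T}. Its value plays no role in our proof. The main theorem of \cite{T} reads as follows.

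\begin{thm}[Timhadjelt]\label{thm:T}
Assume \ref{H1}, \ref{H2} and \ref{H3}, with $d\ge2$. Given $n\ge1$ and $0<c<1$, there is $C>0$ such that, for $\xxx\in\{\sss,\ccc\}$ and $N$ large enough,
\[
\PP\big(|\lambda_2(A_\xxx)|\ge(1+\epsilon)\rho_{n,\xxx}\big)\le N^{-c},
\qquad\text{where }\epsilon=C\frac{\ln d}{\ln(N)^\alpha}.
\]
\end{thm}

The condition $d\ge2$ is implicit in \cite{T}, where the definition of $\kappa$ divides by $\ln d$. For $d=1$ one would have $\epsilon=0$, and the inequality would fail for $Q=\mathrm{Id}$.

\subsection{A bound by the resolvent of $Q$}

We deduce Theorem~\ref{thm:T} from a non-asymptotic statement about finite matrices.

\begin{defi}
A number $\varrho\ge\max\{1,\delta,|\delta-\tau|\}$ is \emph{admissible} if
\[
\max_{x,y}|R(z)_{xy}|\le1\quad\text{and}\quad\|R(z)\|_{\HS}^2\le N
\qquad\text{for all }|z|>\varrho .
\]
\end{defi}

The resolvent is analytic in this region, since $\rho(Q_\perp)\le\max\{\delta,|\delta-\tau|\}$.

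\begin{thm}\label{thm:main}
There is an absolute constant $C_0$ such that, if $Q$ satisfies \ref{H1}, $\varrho$ is admissible and $0<\epsilon\le1$, then
\[
\PP\big(|\lambda_2(M+Q)|\ge(1+\epsilon)\varrho\big)\le\frac{C_0}{N}\Big(\frac{\ln N}{\epsilon}\Big)^{115}.
\]
\end{thm}

The next lemma connects the two statements.

\begin{lem}\label{lem:tree}
We have $\rho(\bb_\sss)\ge1$, and every $\varrho\ge\max\{\rho(\bb_\sss),\delta,|\delta-\tau|\}$ is admissible.
\end{lem}

\section{Remaining improvements}

For $\tau=\delta$, our bound is $\max\{\rho(\bb_\sss),\delta\}$, so the terms $2\kappa(Q)$ and $2\|Q_\perp\|$ are unnecessary. It is conjectured in \cite[Section 3]{T} that one may keep these two terms and drop $\delta$ instead. We do not prove this conjecture: the condition $\varrho\ge\delta$ is what bounds the absolute row and column sums of $R(z)$. We have not tried to optimize the exponent $115$.

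\section{Some applications}

\subsection{Convex combination}\label{sec:convex}

Multiplying $Q$ and $\tau$ by $r/(1-r)$ turns $A_\sss$ and $\bb_\sss$ into $A_\ccc/(1-r)$ and $\bb_\ccc/(1-r)$. Hence $\rho(\bb_\ccc)\ge1-r$, and the conclusion of Theorem~\ref{thm:main} holds for $A_\ccc$ whenever
\begin{equation}\label{eq:convex}
\varrho\ge\max\{\rho(\bb_\ccc),\ r\delta,\ r|\delta-\tau|\}.
\end{equation}
If $\delta=\tau=1$ and $r\le1/2$, this maximum is $\rho(\bb_\ccc)$. This gives Theorem~\ref{thm:simple}.

\subsection{Perfect matchings}

Let $Q$ be the matrix of a perfect matching and take $\tau=0$. Then $R(z)=(z+Q)/(z^2-1)$. Each of its rows has squared Euclidean norm $(|z|^2+1)/|z^2-1|^2$, which is at most $1$ for $|z|\ge\sqrt3$. So $\sqrt3$ is admissible, and $|\lambda_2(M+Q)|\le\sqrt3+o(1)$ with high probability. This radius is observed numerically in \cite[Section 4.2]{T}, where Theorem~\ref{thm:T} gives only the trivial bound $2$.

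In this example $M$ preserves one of the matched pairs with probability $(1+o(1))/N$, and then $|\lambda_2(M+Q)|=2$. The power of $N$ in Theorem~\ref{thm:main} is therefore optimal.

\section{Overview of the proofs}

An eigenvalue $z$ of $M+Q$ on $\one^\perp$, with $|z|>\varrho$, gives a vector fixed by $R(z)\uM$. We iterate this equation and expand it along paths. Each path is stopped when it closes its second cycle, or when it reaches a length $\ell$ of order $\ln(N)/\epsilon$. Stopping rules of this kind are familiar from Duhamel expansions for random Schr\"odinger operators \cite{ESY}.

Both families of stopped paths are small in mean square Hilbert--Schmidt norm. A sum over simple paths has size $N$ and each cycle costs a factor $1/N$, so paths with two cycles contribute about $1/N$. Paths which reach length $\ell$ gain a factor exponentially small in $\epsilon\ell$. With high probability the expansion then has norm less than $1$, and it fixes no non-zero vector.

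The expansion is an identity for every permutation. We never need the random graph to be tangle-free, which is the requirement that forces short paths, sparsity and high trace moments in \cite{T}. There is also no telescoping sum, because $M$ is centered from the start, and no sum over powers of $Q$, because $R(z)$ already contains it.

Section~\ref{sec:tree} proves Lemma~\ref{lem:tree}. Section~\ref{sec:paths} sets up the expansion, Section~\ref{sec:moment} bounds its second moment, and Section~\ref{sec:end} concludes.

\section{Intermediate construction}\label{sec:tree}

The quasi-tree of \cite[Section 6]{T} is a tree of copies of $[N]$. Each vertex has one outgoing and one incoming edge to other copies, and $u$ moves each vertex along its outgoing edge. The operator $\Pi(B)$ acts as the matrix $B$ in every copy.

We need only the copies reached from the root by outgoing edges. They are indexed by the finite words $w$ on the alphabet $[N]$, with the empty word for the root, and they carry independent uniform permutations $j_w$ of $[N]$. If $e(w,x)$ is the basis vector of vertex $x$ in copy $w$, then
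\[
u\,e(w,x)=e\big(wx,j_w(x)\big),\qquad \Pi(B)\,e(w,y)=\sum_xB_{xy}\,e(w,x).
\]
Vectors may depend on the permutations, and the squared norm of $h$ is $\EE\sum_v|h(v)|^2$.

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Write $\bb=\bb_\sss$ and $R=R(z)$. Let $P_k$ be the orthogonal projection on the copies indexed by words of length $k$, and let $h$ be supported on the root copy. Since $P_k\bb^kh=u^kh$, we have $\|\bb^k\|\ge1$ for all $k$, so $\rho(\bb)\ge1$.

For large $|z|$ we have $(z-\bb)^{-1}=\sum_{k\ge0}(\Pi(R)u)^k\Pi(R)$, and therefore
\[
P_k(z-\bb)^{-1}h=(\Pi(R)u)^k\Pi(R)h .
\]
By analyticity this holds for all $|z|>\varrho$. Prescribe arbitrary values for the finitely many $j_w$ with $|w|<k$. This is an event of positive probability, and we take for $h$ its indicator times $e(\emptyset,y_0)$. Comparing norms gives
\begin{equation}\label{eq:tree}
\sum_{x_0,\dots,x_k}\ \prod_{i=0}^k|R_{x_iy_i}|^2\le\|(z-\bb)^{-1}\|^2,
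\qquad\text{where }y_{i+1}=j_{x_0\cdots x_{i-1}}(x_i),
\end{equation}
for every $y_0$ and every choice of the permutations.

Given $x$ and $y$, choose $y_0=y$ and $j_w(x)=y$ for all $w$. Then the left side of \eqref{eq:tree} is at least $|R_{xy}|^{2(k+1)}$. Alternatively, average \eqref{eq:tree} over $y_0$ and the permutations. For fixed $x_0,\dots,x_k$ the $y_i$ are independent and uniform, so the left side becomes $(\|R\|_{\HS}^2/N)^{k+1}$. Letting $k\to\infty$ yields $|R_{xy}|\le1$ and $\|R\|_{\HS}^2\le N$.
\end{proof}

\section{Path decomposition and computation on random permutations}\label{sec:paths}

\subsection{Path decomposition}

Let $B$ be a deterministic complex $N\times N$ matrix, later equal to $R(z)$. Let $X$ and $Y$ be disjoint copies of $[N]$, and consider the matrix indexed by $X\sqcup Y$,
\[
W=\begin{pmatrix}0&\uM\\ B&0\end{pmatrix}.
\]

\begin{defi}
A \emph{path of length $k$} is a sequence $\gamma=(\gamma_0,\dots,\gamma_k)$ which alternates between $X$ and $Y$, starting on either side. Its \emph{weight} is $\omega(\gamma)=\prod_{t=1}^kW_{\gamma_{t-1}\gamma_t}$. Its graph $G_\gamma$ consists of the vertices $\gamma_t$ and the directed edges $(\gamma_{t-1},\gamma_t)$, counted without repetition. The path is \emph{tangled} if $G_\gamma$ has more edges than vertices, and \emph{tangle-free} otherwise.

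Let $\mathcal F_k$ be the set of tangle-free paths of length $k$. Let $\mathcal T_k$ be the set of tangled paths of length $k$ for which $(\gamma_0,\dots,\gamma_{k-1})$ is tangle-free.
\end{defi}

Define the matrices $F_k$ and $T_k$ by letting their $(a,b)$ entries be the total weight of the paths from $a$ to $b$ in $\mathcal F_k$ and in $\mathcal T_k$, respectively. A step that adds a vertex also adds an edge, so every prefix of a tangle-free path is tangle-free. Hence $F_0=\mathrm{Id}$ and $F_{k-1}W=F_k+T_k$. By induction on $\ell$,
\begin{equation}\label{eq:stop}
W\psi=\psi\quad\Longrightarrow\quad\psi=\Big(F_\ell+\sum_{k=1}^\ell T_k\Big)\psi .
\end{equation}

\subsection{Main technical statement}

\begin{prop}\label{prop:main}
Let $\Lambda\ge1$. Assume that $|B_{xy}|\le1$ for all $x,y$, that $\|B\|_{\HS}^2\le N$, and that every row and column of $B$ has $\ell^1$ norm at most $\Lambda$. Let $\ell\ge2$ be an integer and $D=3\Lambda^2\ell^6$. If $N\ge2D^6$, then for $1\le k\le\ell$,
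\[
\EE\|F_k\|_{\HS}^2\le8D^2N,\qquad\EE\|T_k\|_{\HS}^2\le\frac{8D^{14}}N .
\]
\end{prop}

\subsection{Computations on random permutations}

The only probabilistic input is a variant of an estimate of Bordenave \cite{B}; see \cite{CN,Mo} for finer results. We include a proof, based on the Gamma integral familiar from rook theory \cite{Go}.

Consider distinct pairs $e_1,\dots,e_a\in[N]^2$ with multiplicities $m_i\ge1$. A pair is \emph{consistent} if it shares neither its row nor its column with another pair of the list. Let $a_1$ and $a_2$ count the consistent pairs with $m_i=1$ and with $m_i\ge2$, and let $a_3$ count the inconsistent pairs.

\begin{lem}\label{lem:perm}
Let $p\ge2$ be even with $a\le p\le N/4$, and let $\eta=2\sqrt{p/N}$. Then
\[
\Big|\EE\prod_{i=1}^a(\uM_{e_i})^{m_i}\Big|\le\Big(\frac\eta N\Big)^{a_1}\Big(\frac{1+2\eta}N\Big)^{a_2}\Big(\frac3N\Big)^{a_3}.
\]
\end{lem}

\begin{proof}
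Let $\xi$ have density $x^Ne^{-x}/N!$ on $(0,\infty)$, and let $Z=N/\xi$. The logarithmic derivative of this density is $N/x-1$, so integration by parts gives
\[
\EE(Z-1)^p=\frac{p-1}N\,\EE\big[(Z-1)^{p-2}Z^2\big].
\]
By H\"older's inequality, $\|Z-1\|_{L^p}\le\sqrt{p/N}\,(1+\|Z-1\|_{L^p})$. Hence $\|Z-1\|_{L^p}\le\eta$.

Since $M_{e_i}\in\{0,1\}$, we can write $(\uM_{e_i})^{m_i}=\alpha_iM_{e_i}+(-1/N)^{m_i}$, where $|\alpha_i|\le1$, and $\alpha_i=1$ if $m_i=1$. Expand the product over subsets $S\subset[a]$. The expectation of $\prod_{i\in S}M_{e_i}$ is zero if two pairs in $S$ share a row or a column. Otherwise it is $(N-|S|)!/N!=\EE(Z/N)^{|S|}$. This condition on $S$ involves only the inconsistent pairs, so the sum over the consistent ones factorizes under the expectation in $Z$. Bounding the remaining terms in absolute value, we get
\[
\Big|\EE\prod_{i=1}^a(\uM_{e_i})^{m_i}\Big|\le N^{-a}\,\EE\Big[|Z-1|^{a_1}\big(Z+\tfrac1N\big)^{a_2}(Z+1)^{a_3}\Big].
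\]
There are at most $p$ factors and $1/N\le\eta\le1$, so H\"older's inequality gives the claim.
\end{proof}

\section{Second moment method}\label{sec:moment}

In this section we work under the hypotheses of Proposition~\ref{prop:main}.

\subsection{Pairs of paths and their blocks}

Each of the two expectations in the proposition is a sum of terms $\EE[\omega(\gamma)\overline{\omega(\gamma')}]$. It runs over the pairs $(\gamma,\gamma')$ in $\mathcal F_k^2$, or in $\mathcal T_k^2$, with $\gamma_0=\gamma_0'$ and $\gamma_k=\gamma_k'$. We call $\gamma_0$ and $\gamma_k$ the \emph{endpoints}.

Fix such a pair and let $G=G_\gamma\cup G_{\gamma'}$. Edges from $X$ to $Y$ are \emph{$M$-edges}, and edges from $Y$ to $X$ are \emph{$B$-edges}. The multiplicity $m_e$ of an edge is the total number of times the two paths traverse it. Then
\begin{equation}\label{eq:term}
\big|\EE[\omega(\gamma)\overline{\omega(\gamma')}]\big|
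=\Big|\EE\prod_{M\text{-edges }e}(\uM_e)^{m_e}\Big|\ \prod_{B\text{-edges }e}|B_e|^{m_e}.
\end{equation}

The \emph{$M$-blocks} are the connected components, ignoring orientation, of the graph formed by all the vertices of $G$ and the $M$-edges. The \emph{$B$-blocks} are defined likewise; they play the role of the components of the graph $K_\gamma$ in \cite{BQZ,T}. Every vertex lies in one block of each type. One of these contains all its incoming edges and the other all its outgoing edges. A block with two vertices is a single edge.

Call a block \emph{large} if it has at least three vertices, and let $s$ be the sum of the numbers of vertices of the large blocks. Call a vertex \emph{marked} if it is an endpoint or lies in a large block. There are at most $s+2$ marked vertices. Finally, let $v$ be the number of vertices of $G$, let $c_M$ and $c_B$ be the numbers of blocks of each type, and set
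\[
g=v-c_M-c_B .
\]

\begin{lem}\label{lem:blocks}
Both blocks of an unmarked vertex are single edges. We have $s+2\le6g+8$, and in particular $g\ge-1$. If $\gamma\in\mathcal T_k$, then $g\ge1$.
\end{lem}

\begin{proof}
Only $\gamma_0$ can lack an incoming edge, and only $\gamma_k$ an outgoing one. So at most two blocks are singletons, and they consist of endpoints. This proves the first claim. Summing over all blocks $C$ and using $|C|-2\ge|C|/3$ for the large ones, we get
\[
2g=\sum_C(|C|-2)\ge\frac s3-2,
\]
which is the second claim.

Let $\gamma\in\mathcal T_k$. Its last step adds an edge but no vertex, so $\gamma_k$ was visited earlier. Hence every vertex of $G$ has an outgoing edge. Map each vertex to its block of incoming type, that is, to its $B$-block if it is in $X$ and to its $M$-block if it is in $Y$. This map is onto, because the other block of a vertex contains an outgoing edge and is the image of the head of that edge. It is not injective: $G_\gamma$ has more edges than vertices, so some vertex has two outgoing edges, and their heads have the same image. Thus $c_M+c_B\le v-1$.
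\end{proof}

\subsection{Encoding equivalence classes}

Two pairs are \emph{equivalent} if one is obtained from the other by a permutation of $X$ and a permutation of $Y$. A class is determined by the side of $\gamma_0$ and by knowing which of the $2(k+1)$ positions in the two paths carry the same vertex.

\begin{lem}\label{lem:count}
There are at most $2\ell^{6(6g+8)}$ classes with a given value of $g$.
\end{lem}

\begin{proof}
The graph of $(\gamma_0,\dots,\gamma_{k-1})$ is connected and has no more edges than vertices. It therefore has at most one cycle, where two opposite edges count as a cycle. Between two consecutive visits to a vertex, this path goes exactly once around that cycle. So the times $t<k$ at which $\gamma$ visits a given vertex form an arithmetic progression, possibly empty, for which there are at most $\ell^3$ choices. The same holds for $\gamma'$.

List the marked vertices, starting with $\gamma_k$ and repeating entries if necessary, so that the list has length $6g+8$. Record the two progressions of each entry, and the side of $\gamma_0$. There are at most $2\ell^{6(6g+8)}$ records.

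The record shows which positions carry marked vertices, and which of those carry the same one. By Lemma~\ref{lem:blocks}, the edge entering an unmarked vertex shares neither its head nor its tail with another edge of its type. Hence two unmarked positions carry the same vertex if and only if the positions just before them do. Since the initial positions are marked, the record determines the class by induction on time.
\end{proof}

\subsection{Contribution of a class and proof of Proposition~\ref{prop:main}}

\begin{lem}\label{lem:weight}
The sum of \eqref{eq:term} over one class is at most $2(3\Lambda^2)^{6g+8}N^{-g}$.
\end{lem}

\begin{proof}
The first factor in \eqref{eq:term} is constant on the class. We apply Lemma~\ref{lem:perm} to the $M$-edges, with $p=2\ell$. The assumption $N\ge2D^6$ gives $p\le N/4$ and $\eta\le1/(10\Lambda\ell)$, so $(1+2\eta)^{a_2}\le2$. The consistent edges are exactly the $M$-blocks with two vertices. Let $\sigma\le s$ be the sum of $|C|-1$ over the large $M$-blocks. Then $a_3\ge\sigma$ and $a_1+a_2+\sigma=v-c_M$. The first factor is therefore at most
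\begin{equation}\label{eq:Mpart}
2\cdot3^s\,\eta^{a_1}N^{c_M-v}.
\end{equation}

We sum the second factor over all labelings of the vertices of $G$ by $[N]$, injective or not. This sum factorizes over the $B$-blocks. In a block $C$, keep one factor $|B_e|$ for each edge of a spanning tree and bound the other factors by $1$. Summing over the leaves one at a time gives at most $N\Lambda^{|C|-1}$. If $C$ is a single edge of multiplicity at least two, we use instead the bound $\|B\|_{\HS}^2\le N$. The sum is therefore at most
\begin{equation}\label{eq:Bpart}
N^{c_B}\Lambda^{s+b_1},
\end{equation}
where $b_1$ counts the $B$-blocks which are single edges of multiplicity one.

These $b_1$ edges have distinct tails, at most $s+2$ of which are marked. An unmarked tail is not an endpoint and is left exactly once, so it is entered exactly once, by a consistent $M$-edge. Hence $b_1\le a_1+s+2$. The product of \eqref{eq:Mpart} and \eqref{eq:Bpart} is then at most
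\[
2\cdot3^s\Lambda^{2s+2}(\eta\Lambda)^{a_1}N^{-g}.
\]
We conclude with $\eta\Lambda\le1$ and $s+2\le6g+8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemmas~\ref{lem:count} and~\ref{lem:weight} and the assumption $D^6/N\le1/2$, the pairs with $g\ge g_0$ contribute at most
\[
\sum_{g\ge g_0}4D^{6g+8}N^{-g}\le8D^{6g_0+8}N^{-g_0}.
\]
By Lemma~\ref{lem:blocks} we may take $g_0=-1$ for $F_k$ and $g_0=1$ for $T_k$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:T}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
\Lambda=\frac6\epsilon,\qquad\ell=2\Big\lceil\frac{4\ln N}\epsilon\Big\rceil,\qquad D=3\Lambda^2\ell^6 .
\]
Since $\ell=O(\ln(N)/\epsilon)$ and $D=O((\ln(N)/\epsilon)^8)$, it suffices to prove that
\begin{equation}\label{eq:goal}
\PP\big(|\lambda_2(M+Q)|\ge(1+\epsilon)\varrho\big)\le\frac{32(\ell+1)^2D^{14}}{\epsilon N}.
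\end{equation}
We may assume $N\ge2D^6$, as otherwise the right side exceeds $1$. Write $W(z)$, $F_k(z)$ and $T_k(z)$ for the matrices built from $B=R(z)$.

Suppose that $(M+Q)f=zf$ with $0\ne f\in\one^\perp$ and $|z|\ge(1+\epsilon)\varrho$. Since $Jf=0$, we have $\uM f=(z-Q_\perp)f$. So the non-zero vector $\psi=(\uM f,f)$ is fixed by $W(z)$. By \eqref{eq:stop} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:outlier}
1\le(\ell+1)\Big(\|F_\ell(z)\|_{\HS}^2+\sum_{k=1}^\ell\|T_k(z)\|_{\HS}^2\Big).
\end{equation}

We control all such $z$ at once by averaging over the circle $|\zeta|=(1+\epsilon/2)\varrho$. Denote this average by $\langle\cdot\rangle$. Let $H(z)=\sum_{j\ge j_0}H_jz^{-j}$ be a matrix series converging for $|z|>\varrho$, with $j_0\ge0$. For $|z|\ge(1+\epsilon)\varrho$ we have $|\zeta/z|\le1-\epsilon/4$. The Cauchy--Schwarz inequality and Parseval's identity give
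\begin{equation}\label{eq:parseval}
\|H(z)\|_{\HS}^2\le\Big(\sum_{j\ge j_0}|\zeta/z|^{2j}\Big)\Big(\sum_{j}\|H_j\|_{\HS}^2|\zeta|^{-2j}\Big)
\le\frac4\epsilon\,e^{-\epsilon j_0/2}\,\big\langle\|H(\zeta)\|_{\HS}^2\big\rangle .
\end{equation}
This applies to $T_k$ with $j_0=0$. It applies to $F_\ell$ with $j_0=\ell/2$, because $R(z)=O(1/z)$ and a path of length $\ell$ makes $\ell/2$ steps along $B$-edges. In the latter case $e^{-\epsilon j_0/2}\le N^{-2}$.

It remains to check that Proposition~\ref{prop:main} applies on the circle. The bounds on the entries and on the Hilbert--Schmidt norm hold because $\varrho$ is admissible. Moreover,
\[
R(\zeta)=\sum_{j\ge0}\frac{Q^j}{\zeta^{j+1}}+\Big(\frac1{\zeta-\delta+\tau}-\frac1{\zeta-\delta}\Big)J .
\]
By \ref{H1}, every row and column of $R(\zeta)$ thus has $\ell^1$ norm at most $3/(|\zeta|-\varrho)\le\Lambda$. Combining \eqref{eq:outlier}, \eqref{eq:parseval}, Markov's inequality and Proposition~\ref{prop:main}, we obtain
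\[
\PP\big(|\lambda_2(M+Q)|\ge(1+\epsilon)\varrho\big)
\le\frac{4(\ell+1)}\epsilon\Big(\frac{8D^2N}{N^2}+\ell\,\frac{8D^{14}}N\Big),
\]
which implies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
We have $\rho(\bb_\xxx)\le\|\bb_\xxx^n\|^{1/n}$ and $|\delta-\tau|\le\|Q_\perp\|$. So $\rho_{n,\sss}$ is admissible by Lemma~\ref{lem:tree}, and $\rho_{n,\ccc}$ satisfies \eqref{eq:convex}. Take $C=1$, so that $\epsilon\ge\epsilon_0:=\ln(2)/\ln(N)$ for $N\ge3$. Apply Theorem~\ref{thm:main} with $\epsilon_0$, after the rescaling of Section~\ref{sec:convex} if $\xxx=\ccc$. The probability in question is $O(\ln(N)^{230}/N)$, which is at most $N^{-c}$ for $N$ large enough.
\end{proof}

\end{document}
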